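# Eliminating recursion from datalog programs approximately

Claude

*Autonomous unpublished manuscript*

**Abstract.** We call a query approximately bounded if, for every ε > 0, some nonrecursive query contained in it holds whenever the query survives the deletion of any ε-fraction of the elements. We show that every monadic datalog program is approximately bounded. Conversely, every approximately bounded homomorphism-closed MSO query is definable in monadic datalog. We then classify these MSO queries by how much of the database a randomized tester must read: either a constant number of probes suffices, or polynomially many are needed. For monadic and frontier-guarded programs the lower bound holds even with two-sided error. Both classifications are decidable for programs given with an equivalent MSO sentence, while approximate boundedness and testability are undecidable for binary datalog.

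## 1 Introduction

Recursion separates datalog from unions of conjunctive queries, and it is the reason why programs are expensive to evaluate and hard to analyze. One would therefore like to replace a program with a nonrecursive one. Programs for which this is possible are called *bounded*. Boundedness is undecidable in general [18] and decidable for monadic programs [12]. Mazowiecki, Ochremiak and Witkowski [20] showed that it is undecidable again for monadic programs on trees with an infinite alphabet. Even where it is decidable, the answer is negative for programs as simple as reachability.

In this paper we allow the nonrecursive program to miss those answers that depend on a small part of the data.

**Example 1.** Neither of the following programs is bounded.

$$
\begin{array}{ll}
\mathcal P_1 & \mathcal P_2\\
reach(X)\leftarrow source(X) & path(X,Y)\leftarrow edge(X,Y)\\
reach(Y)\leftarrow reach(X),edge(X,Y)\quad & path(X,Z)\leftarrow path(X,Y),edge(Y,Z)\\
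goal\leftarrow reach(X),target(X) & goal\leftarrow path(X,X)
\end{array}
$$

Suppose that all paths from a source to a target are longer than 1/ε. Then some layer of the breadth-first search contains at most an ε-fraction of the nodes and cuts all these paths. So $\mathcal P_1$ is well approximated by a nonrecursive program that looks for a short path. The program $\mathcal P_2$ has no such approximation: there are graphs without short cycles that still have a cycle after any half of the nodes is deleted.

We show that the example reflects a general law. Every monadic program can be cut off after O(1/ε) rounds, on every database, including the trees of [20]. Moreover, among the homomorphism-closed queries definable in monadic second-order logic (MSO), recursion can be eliminated approximately from *exactly* those definable in monadic datalog. The proof also gives an algorithm that decides whether an MSO-definable program is equivalent to a monadic one.

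An approximate answer can sometimes be found without reading the whole database. This is the setting of property testing. Chen and Yoshida [10] proved that a conjunctive query is testable with constantly many probes and one-sided error iff its core is acyclic. Adler, Lutz, Manière, Przybyłko and Schulze [1] treated regular path queries and asked whether the same criterion holds for recursive monadic programs. They proved the lower bound for self-join-free programs and left the upper bound open. We prove both bounds, for all monadic programs and more generally for all homomorphism-closed MSO queries. Our lower bound is polynomial. For frontier-guarded programs, which include monadic programs and conjunctive queries, it also holds for two-sided error.

Several other works are close to ours. Chaudhuri and Kolaitis [9] studied approximations of datalog in which the error is measured on the output. Bodirsky, Knäuer and Rudolph [7] characterized by a game the MSO queries definable in datalog. Rewritability into monadic datalog is known to be decidable for monadic disjunctive datalog [17]. For constraint satisfaction with a finite template, the role of high girth goes back to Feder and Vardi [16], and the link between tree duality and approximation appears in [19]. Our upper bounds use the old idea of deleting a cheapest layer, as in [3]. Other borrowed tools are credited where they are used.

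*Organization.* Section 2 fixes the terminology. Section 3 characterizes approximate boundedness and Section 4 treats testing. Section 5 relates the two for arbitrary programs, and Section 6 lists open questions. The longer proofs are in the appendix.

## 2 Preliminaries

We fix a finite relational signature σ with arities between 1 and r. A **database** D consists of a finite domain dom(D) and a set of facts over it. We write D − F for the database obtained by deleting the elements of F and all facts containing them. We write A → D if there is a **homomorphism** from A to D, that is, a map on the elements occurring in facts of A that sends facts to facts.

A **query** Q is a property of databases that is closed under homomorphisms and false when there are no facts. It is an **MSO query** if it is defined by an MSO sentence, where we allow quantification over sets of elements and over sets of facts. Examples are conjunctive regular path queries and complements of constraint satisfaction problems with a finite template.

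A **datalog program** $\mathcal P$ is a finite set of rules *head* ← *body*. Bodies are nonempty, there are no constants, and every variable of the head occurs in the body. Predicates from σ are **extensional**. The remaining ones are **intensional** and may be 0-ary, and only they occur in heads. We write $\mathcal P^t(D)$ for the set of intensional atoms derived in t rounds, with $\mathcal P^0(D)=\emptyset$, and $\mathcal P(D)$ for the union of these sets. A 0-ary **goal** predicate defines the query of the program.

Unfolding a proof tree of the goal gives a database called an **expansion**. The program holds in D iff some expansion maps to D. The condition $goal\in\mathcal P^t(D)$ is a union of conjunctive queries (**UCQ**).

A program is **monadic** if its intensional predicates have arity at most one. It is **frontier-guarded** if each rule has an extensional atom containing all variables of the head. It is **guarded** if each rule has an extensional atom, its **guard**, containing all variables of the rule. A monadic program becomes frontier-guarded if we add to each rule, in all possible ways, an extensional atom made of the head variable (if any) and fresh variables. Frontier-guarded programs can be translated effectively to MSO, since their intensional relations are coded by sets of facts.

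A database is **acyclic** (α-acyclic) if its facts can be listed so that the elements which a fact shares with earlier facts, if any, all occur in a single earlier fact. The same term applies to conjunctive queries and rule bodies. A query Q has **acyclic witnesses** if for every D ⊨ Q there is an acyclic A with A → D and A ⊨ Q.

## 3 Boundedness

We start with the generalization of the argument for $\mathcal P_1$.

**Theorem 2.** *Let $\mathcal P$ be a monadic program with p intensional predicates. For every database D and every T ≥ 1 there is a set F of at most $\frac pT|\mathrm{dom}(D)|$ elements such that $\mathcal P(D-F)\subseteq\mathcal P^T(D)$.*

*Proof.* For 1 ≤ t ≤ T let $F_t$ be the set of elements that occur in an atom of $\mathcal P^t(D)\setminus\mathcal P^{t-1}(D)$. If one of these atoms is 0-ary, let $F_t=\mathrm{dom}(D)$ instead. Each element lies in at most p of these sets, so some $F=F_t$ has the required size.

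If D − F is empty, nothing is derived in it. Otherwise consider an application of a rule in D − F whose intensional premises lie in $\mathcal P^{t-1}(D)$. Its head lies in $\mathcal P^t(D)$ and, by the definition of $F_t$, is not new in round t. By induction, $\mathcal P(D-F)\subseteq\mathcal P^{t-1}(D)$. ∎

The theorem concerns each database separately and covers all intensional predicates. It therefore applies to unary queries on trees with child, descendant and label equality: one set containing a p/T fraction of the nodes meets every derivation of every answer missed by T rounds. Reachability along a path shows that the order 1/T cannot be improved.

**Definition 3.** A database D is **ε-robust** for Q if D − F ⊨ Q whenever |F| ≤ ε|dom(D)|. The query Q is **approximately bounded** if for every ε > 0 there is a UCQ that is contained in Q and holds in all ε-robust databases.

The main result of this section is the converse of Theorem 2.

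**Theorem 4.** *An MSO query is approximately bounded iff it is definable by a monadic datalog program.*

The characterization is effective (see Appendix B.2).

**Theorem 5.** *Given a datalog program and an equivalent MSO sentence, one can decide whether the program is approximately bounded, that is, whether it is equivalent to a monadic program.*

To prove Theorem 4 we glue many copies of a database into a robust one that locally looks like a tree of copies. We use a variant of the hypergraphs of Erdős and Hajnal [15], proved in Appendix B.1.

**Lemma 6.** *Let κ: V → {1,…,K} be a colouring of a finite set and let g ≥ 2. There are n ≥ 1, a set W partitioned into classes $W_1,\dots,W_K$ of size n, and a family $\mathcal H$ of injections h: V → W with $h(a)\in W_{\kappa(a)}$, such that:*

1. *every set of at most n/2 elements of W is disjoint from h(V) for some $h\in\mathcal H$;*
2. *there is no cycle of length 2 ≤ ℓ ≤ g, that is, no distinct $h_1,\dots,h_\ell$ and distinct $w_1,\dots,w_\ell$ with $w_j\in h_j(V)\cap h_{j+1}(V)$ for all j modulo ℓ.*

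Fix an MSO query Q. A **rooted database** is a database with a distinguished element. We write A ⊕ C for the disjoint union of two rooted databases with their roots identified. Two rooted databases A and A′ have the same **type** if, for all C, we have A ⊕ C ⊨ Q iff A′ ⊕ C ⊨ Q. The set Θ of types is finite (Appendix A.2). We fix a representative $A_\tau$ of each type τ.

A **labelling** μ of D assigns a set of types to each element. For a set of facts B ⊆ D, let $B^\mu$ be B with a fresh copy of $A_\tau$ attached by its root at b, for every element b occurring in B and every τ ∈ μ(b). We call B **critical** if $B^\mu\models Q$, or if for some b occurring in B the type of $(B^\mu,b)$ is not in μ(b).

**Lemma 7.** *The following conditions are equivalent:*

1. *Q is approximately bounded;*
2. *there is N such that every D ⊨ Q, under every labelling, contains a critical B with at most N elements;*
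3. *Q is definable by a monadic program.*

*If Q is defined by a datalog program, it suffices to require (2) for its expansions.*

*Proof.* (3) ⇒ (1) is Theorem 2 with T = ⌈p/ε⌉.

(1) ⇒ (2). Let $\varepsilon=2^{-|\Theta|-1}$, and let N ≥ 2 bound the number of variables in the UCQ given for ε. Suppose that D ⊨ Q has a labelling μ with no critical set on at most N elements.

Apply Lemma 6 to dom(D), coloured by μ with $K=2^{|\Theta|}$ colours, and to g = N. Label each element of W by the colour of its class, and call this labelling μ too. The union of the copies h(D), for $h\in\mathcal H$, is a database over W. It is ε-robust, because ε|W| = n/2. Hence it contains some C ⊨ Q with at most N elements.

Assign each fact of C to a copy containing it. This splits C into *pieces*, one for each copy used. Take a minimal family of pieces whose union $C_0$ satisfies $C_0^\mu\models Q$.

If these pieces are pairwise disjoint, the maps $h^{-1}$ combine to a homomorphism $C_0\to D$ that preserves labels. Its image B has at most N elements and $C_0^\mu\to B^\mu$. So B is critical, a contradiction.

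Otherwise consider the incidence graph between the pieces and the elements lying in at least two of them. It has an edge, and by Lemma 6(2) it is a forest. Its leaves are pieces, so some piece $C_1$ meets the union $C_2$ of the others in exactly one element b. The piece $C_1$ is isomorphic, with its labels, to a noncritical subset of D. Hence the type τ of $(C_1^\mu,b)$ belongs to μ(b). We have

$$C_0^\mu\to (C_2^\mu,b)\oplus(C_1^\mu,b)\qquad\text{and}\qquad (C_2^\mu,b)\oplus A_\tau\to C_2^\mu .$$

The two glued databases agree on Q by the definition of types. So $C_2^\mu\models Q$, contradicting minimality.

(2) ⇒ (3). We define a program $\mathcal P_N$ with a unary predicate $P_\tau$ for each type. Consider a nonempty set of facts B on at most N elements, with a labelling λ. Viewing elements as variables, form a body from B and the atoms $P_\tau(x)$ for τ ∈ λ(x). For each b in B we include the rule with this body and the head $P_\tau(b)$, where τ is the type of $(B^\lambda,b)$. If $B^\lambda\models Q$, we also include the rule with the head *goal*.

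To see that $\mathcal P_N$ is contained in Q, apply its rules to D one at a time, and let μ be the labelling given by the atoms derived so far. We claim that $D^\mu\models Q$ implies D ⊨ Q. Initially this is trivial. A match h of a body (B, λ) extends to a homomorphism $B^\lambda\to D^\mu$. Thus $(D^\mu,h(b))\oplus(B^\lambda,b)$ maps to $D^\mu$. It agrees on Q with $(D^\mu,h(b))\oplus A_\tau$, so deriving $P_\tau(h(b))$ preserves the claim. If a goal rule applies, then $D^\mu\models Q$, and so D ⊨ Q.

Conversely, let D ⊨ Q and let μ be given by $\mathcal P_N(D)$. Take a critical B with at most N elements. As μ is closed under the rules, the type of each $(B^\mu,b)$ is in μ(b). Therefore $B^\mu\models Q$ and the goal is derived. If Q is defined by a program, it is enough to do this for expansions, since $\mathcal P_N$ is closed under homomorphisms. ∎

This proves Theorem 4.

## 4 Testing

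We now ask how much of the database must be read. The model follows [10]. The domain is {1,…,M}, each fact f has a positive integer **multiplicity** m(f), and ‖D‖ is the sum of the multiplicities. The database is **ε-far** (from falsifying Q) if Q holds after every deletion of facts of total multiplicity at most ε‖D‖.

A **probe** is an expression $R(u_1,\dots,u_k)$ in which each $u_i$ is an element or a wildcard. The answer is the total multiplicity of the matching facts and, if there are any, one of them drawn with probability proportional to its multiplicity.

A **tester** is a randomized algorithm that receives M and ε ∈ (0, 1/2] and makes probes. It must answer *true* with probability at least 2/3 if D is ε-far, and *false* with probability at least 2/3 if D ⊭ Q. It is **one-sided** if the second probability is 1. We say that testers **need polynomially many probes** if there are ε, γ > 0 such that, for infinitely many n, every tester can make at least $n^\gamma$ probes on some input with M, ‖D‖ ≤ n.

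**Theorem 8.** *Let Q be an MSO query. If Q has acyclic witnesses, it has a one-sided tester making $(1/\varepsilon)^{O(1/\varepsilon)}$ probes. Otherwise one-sided testers need polynomially many probes. Given a datalog program and an equivalent MSO sentence, one can decide which case holds.*

For frontier-guarded programs, two-sided error does not help.

**Theorem 9.** *If a frontier-guarded program does not have acyclic witnesses, then all its testers need polynomially many probes.*

The lower bounds are proved in Appendices C.2–C.4. Together the two theorems answer the question of [1] (see Appendix C.5).

**Corollary 10.** *For a monadic program $\mathcal P$ the following conditions are equivalent and decidable:*

1. *$\mathcal P$ is equivalent to a monadic program with acyclic rule bodies;*
2. *$\mathcal P$ has a one-sided tester whose number of probes depends only on ε;*
3. *$\mathcal P$ has a tester making $(M+\|D\|)^{o(1)}$ probes for each fixed ε.*

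The upper bound in Theorem 8 follows from two lemmas. Let $Q^{ac}$ hold in D iff some acyclic A ⊨ Q maps to D. Thus Q has acyclic witnesses iff $Q=Q^{ac}$. The first lemma, together with the decidability claim, is proved in Appendix C.1.

**Lemma 11.** *From an MSO sentence defining a query Q one can compute a guarded program defining $Q^{ac}$.*

**Lemma 12.** *Every guarded program has a one-sided tester making $(1/\varepsilon)^{O(1/\varepsilon)}$ probes.*

*Proof.* Let the program have k rules, each with at most b body atoms. Put δ = ε/2k and T = ⌈2k/ε⌉.

For a rule ρ and an atom α matching its head, let Γ(ρ, α) be the set of facts matching the following probe: take the guard of ρ, fill in the head variables according to α, and put wildcards elsewhere. For a fixed ρ these sets are pairwise disjoint.

Given a set I of intensional atoms, call f ∈ Γ(ρ, α) *I-good* if it is an instance of the guard and the resulting assignment sends all body atoms into D ∪ I. Let $I_0=\emptyset$. Call (ρ, α) *heavy at t* if Γ(ρ, α) is nonempty and its $I_t$-good facts carry at least a δ-fraction of its multiplicity. Let $I_{t+1}$ consist of all α such that some (ρ, α) is heavy at t. By induction, $I_t\subseteq I_{t+1}$.

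We claim that $goal\in I_T$ if D is ε-far. For t < T define two sets of facts:

- $F_t$ is the union of Γ(ρ, α) over the pairs that are heavy at t and have $\alpha\notin I_t$;
- $L_t$ consists of the $I_t$-good facts of the pairs that are not heavy at t.

Each pair contributes to at most one $F_t$, so $\|F_t\|\le k\|D\|/T$ for some t. Also $\|L_t\|\le k\delta\|D\|$. Hence the program still holds after we delete $F_t\cup L_t$.

Consider a rule application in the remaining database with intensional premises in $I_t$. Its guard is $I_t$-good and is not in $L_t$, so its pair is heavy at t. The guard is not in $F_t$, so the head is in $I_t$. Thus everything derived in the remaining database lies in $I_t$, which proves the claim.

The tester calls Find(*goal*, T). The procedure Find(α, 0) fails. For t > 0, Find(α, t) makes J = ⌈(3/2δ) ln 3b⌉ trials for every rule ρ whose head matches α. A trial draws f from Γ(ρ, α) and checks that it is an instance of the guard. It then probes the other extensional atoms and calls Find(β, t−1) for each intensional premise β. The procedure succeeds if some trial passes all its checks.

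Success yields a derivation of α, so the tester is one-sided. For $\alpha\in I_t$ we show by induction that Find(α, t) fails with probability at most 1/3b. For a rule that is heavy with α at t−1, a trial draws an $I_{t-1}$-good fact with probability at least δ, and then passes with probability at least 2/3. So all trials fail with probability at most $(1-2\delta/3)^J\le 1/3b$. The number of probes is $(kJb)^{O(T)}$. ∎

This tester does not use the total multiplicities returned by probes, and it works in particular when all multiplicities are 1.

## 5 Boundedness vs testing

Both upper bounds came from cutting off the recursion. The next theorem shows that one-sided testing always amounts to this. In this section queries need not be MSO-definable, so all datalog programs are covered.

**Theorem 13.** *For every query Q the following conditions are equivalent:*

1. *Q has a one-sided tester whose number of probes depends only on ε;*
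2. *for every ε > 0 some union of acyclic conjunctive queries is contained in Q and holds in all ε-far databases.*

It follows from a quantitative statement proved in Appendix C.3.

**Lemma 14.** *If a one-sided tester makes at most t probes for a given ε, then every ε-far D admits an acyclic A → D with A ⊨ Q and at most $|\sigma|(rt+r)^r$ facts.*

*Proof (of Theorem 13).* For (1) ⇒ (2), take the union of all acyclic models of Q within the bound of Lemma 14.

For (2) ⇒ (1), let U be the union given for ε/2. If D is ε-far for Q, then after a deletion of multiplicity at most ε‖D‖/2 it is still ε/2-far for Q, and so satisfies U. Hence D is ε/2-far for U. Since U is contained in Q, we may run the tester for U from Theorem 8. ∎

The lemma also shows that the exponential dependence on 1/ε in Theorem 8 is necessary.

**Example 15.** Consider the following monadic program, whose bodies are acyclic.

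$$P(X)\leftarrow a(X)\qquad P(X)\leftarrow \mathit{left}(X,Y),\mathit{right}(X,Z),P(Y),P(Z)\qquad goal\leftarrow s(X),P(X)$$

Let D have the facts $s(x_0),a(x_T),a(y_T)$, together with $\mathit{left}(z,x_{i+1})$ and $\mathit{right}(z,y_{i+1})$ for i < T and $z\in\{x_i,y_i\}$. It satisfies the program and has 4T+3 facts, so it is ε-far for ε = 1/(4T+4).

If A → D satisfies the program, a complete binary tree of depth T maps to A. This map is locally injective, because its composition with A → D is. If A is acyclic, it is a forest, so the map is injective. By Lemma 14, one-sided testers need $2^{\Omega(1/\varepsilon)}$ probes.

Beyond MSO, neither property can be recognized (see Appendix D).

**Proposition 16.** *For programs with binary intensional predicates, approximate boundedness and condition (1) of Theorem 13 are undecidable.*

## 6 Conclusions

Among MSO queries, recursion can be eliminated approximately exactly from those definable in monadic datalog. Constantly many probes suffice, with one-sided error, exactly for those with acyclic witnesses. These results do not address the exact decision problems on trees left open in [20].

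Three questions remain. First, our two-sided lower bound covers frontier-guarded programs, and we do not classify two-sided testability for all MSO queries. Second, the lower bounds use multiplicities. They can be avoided when the database without an acyclic witness is, for instance, a loopless edge-labelled graph (Appendix C.2), but the general classification without multiplicities is open. Third, Theorem 4 concerns deletion of elements. It would be interesting to know whether, for MSO-definable programs, deletion of facts characterizes frontier-guarded datalog in the same way.

## A Definitions

### A.1 Obstructions and traces

Let $S_f$ be the set of elements of a fact f. A set is **guarded** in D if it is contained in some $S_f$. The Gaifman graph of D has the guarded pairs as edges. An **obstruction** is either

- (i) a minimal unguarded set of size at least three, or
- (ii) the vertex set of a chordless cycle of length at least four in the Gaifman graph.

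A database is acyclic iff it has no obstruction, and in that case the list of its facts can start with any fact [5]. It follows that gluing two acyclic databases along a set guarded in both gives an acyclic database.

For Y ⊆ dom(D), the **trace** D|Y is obtained by replacing the elements outside Y with fresh ones, separately in each fact. It maps to D, contains the facts of D that lie within Y, and has the same guarded subsets of Y. An element that occurs in only one fact lies in no obstruction. Hence *D|Y is acyclic iff Y contains no obstruction of D*.

The **reduced trace** keeps one fact from each class of facts that differ only in the names of fresh elements. It has the same properties, is homomorphically equivalent to D|Y, and has at most $|\sigma|(|Y|+r)^r$ facts.

### A.2 Monadic second-order logic

We use the following results. The first three are standard [13, 14].

**(M1)** From a sentence one can compute k such that the MSO theories of quantifier rank k of rooted databases A and C determine whether A ⊕ C satisfies the sentence. One can compute a finite list of sentences that includes a definition of each such theory.

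**(M2)** Inverse images of MSO-definable classes under MSO transductions are effectively MSO-definable. The map from proof trees to expansions is such a transduction. So is the evaluation of terms over finitely many operations that glue databases along distinguished elements. MSO-definable sets of finite trees are effectively regular. In particular, one can decide whether all expansions of a program satisfy a sentence.

**(M3)** Given w, it is decidable whether a sentence has a finite model of treewidth at most w.

**(M4)** For an MSO formula $\varphi(\bar X,Y)$ over finite labelled trees, one can decide whether there is N such that in every tree, for all $\bar X$, some Y with |Y| ≤ N satisfies φ. This is a case of the boundedness problem for cost MSO [11].

## B Boundedness

### B.1 Proof of Lemma 6

Let v = |V|. Choose $m=8K2^vn$ colour-preserving maps V → W independently and uniformly.

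A fixed set F of at most n/2 elements is avoided by each map with probability at least $2^{-v}$. By the Chernoff bound, fewer than 4Kn maps avoid it with probability at most $e^{-Kn}$. There are at most $2^{Kn}$ sets F. So, with probability tending to 1 as n grows, each is avoided by at least 4Kn maps.

The expected number of noninjective maps is at most $mv^2/n$. The expected number of cycles of length ℓ is at most $m^\ell(Kn)^\ell(v^2/n^2)^\ell$. Both bounds are independent of n. So, with probability tending to 1, discarding fewer than n maps removes all noninjective maps and all cycles of length at most g. The remaining maps form $\mathcal H$. ∎

### B.2 Proof of Theorem 5

We first compute the types and their representatives. Let w bound the number of variables in a rule, so that expansions have treewidth less than w. We claim that every type has a representative of treewidth at most w.

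Let A be a rooted database. For each τ with $A\oplus A_\tau\models Q$, choose a homomorphism from an expansion to $A\oplus A_\tau$. Keep the facts of the expansion that are mapped into A. Merge all elements mapped to the root into a new root, which is isolated if there are none. The result $E_\tau$ has treewidth at most w, maps to A preserving the root, and satisfies $E_\tau\oplus A_\tau\models Q$.

Glue all the $E_\tau$ at their roots, taking a single isolated root if there are none. The result has treewidth at most w and satisfies Q together with exactly the same $A_\tau$ as A does. So it has the type of A, which proves the claim.

By (M1) and (M3) we can compute one rooted database for every theory of rank k realized in treewidth at most w. This list meets every type. Two members have the same type iff they agree on Q when glued to each member of the list. This gives Θ and the $A_\tau$.

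It remains to decide condition (2) of Lemma 7 for expansions. As in [6], we reduce to cost MSO. The databases $B^\mu$ and $(B^\mu,b)\oplus A_\tau$ are obtained from (D, μ, B, b) by MSO transductions. The type of $(B^\mu,b)$ is determined by the set of τ for which the latter database satisfies Q. Hence being critical is MSO-definable.

Labellings of an expansion are coded by tuples $\bar X$ of sets of nodes of its proof tree. By (M2) there is a formula $\varphi(\bar X,Y)$ which says that either the tree is not a proof tree of the goal, or some critical set consists of facts produced at nodes of Y. A bound on |Y| gives a bound on the number of elements of such a set. Conversely, a set of facts on N elements is produced at no more than $|\sigma|N^r$ nodes. So (M4) decides the condition. ∎

## C Testing

### C.1 Proof of Lemma 11

We describe databases with a distinguished *root fact* by terms. A constant is a single fact $R(\bar x)$, where $\bar x$ may have repetitions. A binary operation is given by two relation symbols R, R′ and a set θ of pairs of their positions. It takes the disjoint union of two databases whose root facts have these symbols, identifies the entries paired by θ, and keeps the first root fact.

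The values of terms are exactly the nonempty acyclic databases. Indeed, merging two elements of one fact preserves acyclicity, and so does gluing along a guarded set. Conversely, a listing as in the definition of acyclicity attaches every fact to an earlier one, and this tree yields a term.

By (M2), the terms whose value satisfies Q are recognized by a computable bottom-up tree automaton. We may assume that each state q determines the symbol R of the root fact. We introduce a predicate $P_q$ of the same arity as R, and the following rules.

- If the constant $R(\bar x)$ gets the state q, we add $P_q(\bar x)\leftarrow R(\bar x)$.
- For a transition from $q_1,q_2$ to q over (R, R′, θ), take tuples of variables $\bar x,\bar y$ with exactly the equalities generated by θ. Let $\bar z$ list their common variables. With a new predicate H, we add
$$H(\bar z)\leftarrow R'(\bar y),P_{q_2}(\bar y)\qquad P_q(\bar x)\leftarrow R(\bar x),P_{q_1}(\bar x),H(\bar z).$$
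- For accepting q, we add $goal\leftarrow R(\bar x),P_q(\bar x)$, with distinct variables $\bar x$.

All rules are guarded. By induction, $P_q(\bar a)$ is derived in D iff the value of some term with state q maps to D with its root fact sent to $R(\bar a)$. So the program defines $Q^{ac}$. ∎

A program defining Q has acyclic witnesses iff all its expansions satisfy $Q^{ac}$. Since guarded programs translate to MSO, this is decidable by (M2), as claimed in Theorem 8.

### C.2 Hard instances

We build two databases that a tester cannot tell apart and in which it sees no cycles. Fix a nonempty database D with multiplicities. Let V be the set of elements occurring in its facts, and let v = |V|. Fix also a set $\mathcal X$ of obstructions of D, which later will be empty or contain all of them.

**Twisting.** The following construction is in the spirit of [8]. Equations of this kind are used for bag consistency in [2].

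For an obstruction X of kind (i), its *scopes* are its subsets of size |X|−1, and $m_X=|X|-1$. For kind (ii), the scopes are the edges of the cycle, and $m_X=2$. In both cases scopes are guarded and have at least two elements, and each element of X lies in exactly $m_X$ scopes. The union of two scopes of X is unguarded, so *each fact contains at most one scope of X*.

Distinguish one scope $S_X$ of each X, and let $Z=\prod_{X\in\mathcal X}\mathbb Z_{m_X}$. For c ∈ {0,1}, the *c-equations* in unknowns u(a) ∈ Z are

$$\sum_{a\in S}u(a)_X=\begin{cases}c&\text{if }S=S_X\\0&\text{otherwise}\end{cases}\pmod{m_X},$$

one for each $X\in\mathcal X$ and each scope S of X. The left-hand sides for a given X add up to 0, so its 1-equations have no common solution.

The database $D^c$ has the domain V × Z. For each fact $f=R(a_1,\dots,a_k)$ of D, and each $u\colon S_f\to Z$ satisfying the c-equations with scopes inside $S_f$, it has the fact with the entries $(a_i,u(a_i))$. The projection $D^c\to D$ is a homomorphism and is injective on guarded sets.

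**Blowing up.** Let q ≥ 2v be a prime. Let W be the graph whose vertices are pairs (ℓ, φ) of a *tag* $\ell\in\mathbb F_q$ and a polynomial φ over $\mathbb F_q$ of degree less than v. Two vertices are adjacent if ℓ ≠ ℓ′ and φ(ℓ′) = φ′(ℓ). By interpolation, each clique of size i < v has exactly $(q-i)q^{v-i}$ common neighbours. Interpolation also gives:

> (∗) Let z be a vertex whose tag does not occur in a given clique of size less than v. A uniformly random common neighbour of the clique has the tag of z, or is adjacent to z, with probability at most 1/(q−v) + 1/q ≤ 3/q.

A *clique map* on S ⊆ V sends distinct elements to adjacent vertices. Each has exactly $e_{|S|}$ extensions to a clique map on V, where $e_s=\prod_{i=s}^{v-1}(q-i)q^{v-i}$.

The database $B^c$ has the elements V × Z × W. For f and u as above, and each clique map y on $S_f$, it has the fact with the entries $(a_i,u(a_i),y(a_i))$ and the multiplicity $m(f)e_{|S_f|}$. Thus $B^c\to D^c$ and $\|B^c\|\le |Z|^re_0\|D\|$.

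We add isolated *padding* elements so that both domains have the size $M=|V\times Z\times W|+r|Z|^re_0\|D\|$. For a fixed D, both M and $\|B^c\|$ are polynomial in q. If D has multiplicities 1 and all sets $S_f$ have the same size, then all multiplicities in $B^c$ are equal and can be replaced with 1.

**Lemma 17.** *If D is ε-far, then $B^0$ is $\varepsilon/|Z|^r$-far.*

*Proof.* Each of the $e_0$ clique maps on V, together with u = 0, gives a copy of D in $B^0$. A fact with u = 0 over f lies in $e_{|S_f|}$ copies. A permitted deletion has multiplicity at most $\varepsilon e_0\|D\|$. So on average a copy loses multiplicity at most ε‖D‖, measured in D, and some copy still satisfies Q. ∎

We give $B^c$ to a tester with its elements named by a uniformly random bijection. An element is *known* once its name has occurred in a probe or in an answer.

**Lemma 18.** *Suppose that a tester makes at most $t\le\sqrt q/4r$ probes. Its runs on $B^0$ and $B^1$ can be coupled so that, with probability at least 3/4, they have the same probes, answers and output, and in each run the set of known elements contains no obstruction.*

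*Proof.* We reveal the naming only as needed. New names in a probe are revealed one at a time, before the probe is answered. The *vertex* of a non-padding element is its W-coordinate. A *collision* occurs when the vertex of a newly known element has the same tag as, or is adjacent to, the vertex of another known element. There is one exception: the new element may arrive in a returned fact that contains the other one.

Until the first collision the following holds, by induction:

> (I) Known vertices have distinct tags, and every set of at least two known elements with pairwise adjacent vertices lies in a returned fact.

In particular, the elements that a returned fact shares with earlier ones lie in a single earlier one. So the returned facts form an acyclic database. By (I), a set of at least two known elements is guarded in $B^c$ iff it is guarded in this database. Hence the known elements contain no obstruction.

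We bound the probability of a collision for each pair of a new element and an old one. A new name in a probe denotes a uniformly random unknown element. At most 2M/q elements collide with the old one, and at least M/2 are unknown, so the probability is at most 4/q. For an element in a returned fact, condition on the underlying fact f of D. Its vertex is then a uniformly random common neighbour of the vertices in the probe, and (∗) gives the bound 3/q. At most rt elements become known, so a collision has probability at most $4(rt)^2/q\le 1/4$.

It remains to couple the runs up to the first collision. We use the same random choices of the tester. We maintain that each known name denotes either padding in both runs, or elements that agree except for their Z-coordinates.

For a new name in a probe this is possible, because over each pair in V × W the two runs have equally many unknown elements.

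Now let K be the set of elements in a probe. Nothing matches in either run if K contains padding, two elements over the same element of V, or two elements with nonadjacent vertices. Otherwise, by (I), the Z-coordinates of K satisfy all c-equations whose scopes are covered by K.

Take a fact f of D that matches the projection of the probe. For each X, at most one of its equations has its scope inside $S_f$. If the scope is covered by K, the equation holds already. If not, it holds for exactly a $1/m_X$ fraction of the extensions of u to $S_f$. Different obstructions concern different coordinates of Z. So the number of admissible u does not depend on c.

Consequently the total multiplicities agree, and we can draw the same f and y in both runs. If there is no collision, the elements of the returned fact outside K are new in both runs. We give them the same random unused names. ∎

### C.3 One-sided lower bounds

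Let D be ε-far, let $\mathcal X=\emptyset$, and put $B=B^0$. By Lemma 17, B is ε-far. Suppose that a one-sided tester makes at most $t\le\sqrt q/4r$ probes on B under every naming. Since 2/3 > 1/4, Lemma 18 gives a naming and a run of positive probability that answers *true* and whose set Y of known elements contains no obstruction.

Consider the trace B|Y with the inherited multiplicities. Keep the names of Y and give the fresh elements unused names, for which the padding leaves room. Every probe of the run mentions only elements of Y, so it has the same total multiplicity in B and in B|Y. Every returned fact lies within Y and is unchanged. The run therefore has positive probability on B|Y as well.

As the tester is one-sided, B|Y ⊨ Q. The reduced trace is acyclic, satisfies Q, maps to D, and has at most $|\sigma|(rt+r)^r$ facts. Taking q large proves Lemma 14.

If Q does not have acyclic witnesses, take D ⊨ Q without one. It is ε-far for ε = 1/(2‖D‖). By the above, one-sided testers need more than $\sqrt q/4r$ probes on inputs of size polynomial in q. This completes the proof of Theorem 8. ∎

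### C.4 Proof of Theorem 9

Here $\mathcal X$ always consists of all obstructions, and all multiplicities before the blow-up are 1. Starting from $D_0$, define $D_{i+1}=(D_i)^1$. The next lemma shows that this tower behaves like the weakly acyclic covers of [4].

**Lemma 19.** *Let $\mathcal P$ be a frontier-guarded program with at most k variables per rule, and let $N=k+2^k$. If $D_N$ satisfies $\mathcal P$, then some acyclic $A\to D_0$ satisfies $\mathcal P$.*

*Proof.* Let Y be a set of at most k elements of $D_N$, and let $Y_i$ be its image in $D_i$. We first show that some $Y_i$ contains no obstruction.

As i decreases, the partition of Y according to images gets coarser, which can happen at most k−1 times. The family of subsets of Y with guarded images grows, which can happen at most $2^k$ times. So for some i neither changes between levels i+1 and i. Then $Y_{i+1}$ is the graph of a function u on $Y_i$, and guarded subsets of $Y_i$ lift to guarded subsets of $Y_{i+1}$. If $Y_i$ contained an obstruction X, then u would satisfy all 1-equations of X, which is impossible.

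We now prove the following by induction on derivations. For each $P(\bar y)\in\mathcal P(D_N)$ there are an acyclic A, a homomorphism $h\colon A\to D_0$ and an atom $P(\bar b)\in\mathcal P(A)$, such that $h(\bar b)$ is the image of $\bar y$ and $\bar b$ has the same equalities as $\bar y$. The lemma is the case of the goal.

Let Y be the set of elements in the last rule application, and choose i as above. The trace $A_0=D_i|Y_i$ is acyclic and maps to $D_0$. It contains the images of the extensional premises.

Let $P'(\bar y')$ be an intensional premise, and let $A',h',\bar b'$ be given for it by induction. The program is frontier-guarded, so $\bar y'$ is guarded in $D_N$ and $\bar b'$ is guarded in A′. Thus the image of $\bar y'$ in $Y_i$ is guarded in $A_0$. It has the same equalities as $\bar y'$, because projections are injective on guarded sets. Glue a fresh copy of A′ to $A_0$ by identifying $\bar b'$ with this image.

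After doing so for all intensional premises we obtain an acyclic A. The homomorphisms to $D_0$ agree on the glued elements. The rule applies in A, and we take as $\bar b$ the image of $\bar y$ in $Y_i$. It has the same equalities as $\bar y$, since $\bar y$ is guarded. ∎

Suppose that $D_0$ satisfies $\mathcal P$ and has no acyclic witness. By Lemma 19, $D_N$ does not satisfy $\mathcal P$. So for some $D=D_i$, the program holds in D and fails in $D^1$.

Apply the construction of Appendix C.2 to this D. The program fails in $B^1$, because $B^1\to D^1$. By Lemma 17, $B^0$ is ε-far for $\varepsilon=1/(2\|D\||Z|^r)$, which does not depend on q. The probabilities that a tester answers *true* on $B^0$ and on $B^1$ must differ by at least 1/3. By Lemma 18 they differ by at most 1/4, unless the tester makes more than $\sqrt q/4r$ probes. ∎

### C.5 Proof of Corollary 10

By Theorems 8 and 9, conditions (2) and (3) are each equivalent to having acyclic witnesses, which is decidable. It remains to treat (1).

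If a monadic program has acyclic bodies, its expansions are obtained by gluing acyclic databases at single elements. So they are acyclic witnesses.

Conversely, let $\mathcal P$ have acyclic witnesses and at most k variables per rule. Consider the rules obtained from rules of $\mathcal P$ by identifying variables and adding extensional atoms. Let $\mathcal P'$ consist of those with an acyclic body and at most $|\sigma|(k+r)^r$ extensional atoms. It is monadic and contained in $\mathcal P$.

In an acyclic database A, take an application of a rule of $\mathcal P$ with the set of elements Y. It is also an application of a rule of $\mathcal P'$, namely one whose extensional part is the reduced trace of A on Y. So the two programs agree on acyclic databases. Since $\mathcal P$ has acyclic witnesses, they are equivalent. ∎

## D Proof of Proposition 16

For a context-free language $L\subseteq\{a,b\}^+$ it is undecidable whether $L=\{a,b\}^+$. We use binary symbols a, b, e and unary symbols s, t. Let $Q_L$ state that at least one of the following holds:

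- some path from an s-element to a t-element is labelled with a word of L;
- some such path is labelled with a word of $\{a,b\}^+$, and there is a directed e-cycle.

A binary program for $Q_L$ is computed from a grammar for L.

If $L=\{a,b\}^+$, then $Q_L$ is reachability, which is defined by a monadic program with acyclic bodies. It has both properties, by Theorem 4 and Corollary 10.

Otherwise take $w\in\{a,b\}^+\setminus L$. Consider the disjoint union of a directed e-triangle and a w-path from an s-element to a t-element. It satisfies $Q_L$. An acyclic database mapping to it has neither a directed e-cycle nor a path of the first kind. So condition (1) of Theorem 13 fails, by Lemma 14.

For approximate boundedness, take any g and apply Lemma 6, with one colour, to a directed e-cycle of length g+1. The union of the copies has n elements. It has no directed cycle of length at most g, since such a cycle would lie within one copy. Add n disjoint w-paths as above. Deleting at most n/2 elements leaves a path and a cycle, so the result is ε-robust for ε = 1/(2|w|+4). Yet no set of at most g elements satisfies $Q_L$. As g is arbitrary, $Q_L$ is not approximately bounded. ∎
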